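\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\supp}{supp}

\title{Fredholm Property and Index of Pseudodifferential Operators with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

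\begin{document}
\maketitle

\begin{abstract}
We characterize the sets of coefficient values which guarantee the Fredholm property of a pseudodifferential system without any regularity in the spatial variable. If the coefficients are close in the mean to such sets on all small cubes, and satisfy a corresponding condition at infinity, we prove the Fredholm property and a topological index formula. This contains both small mean oscillation and conditions of Cordes type. For scalar operators with two coefficients the characterization becomes separation by a circle. The main tool is a lamination argument which makes symbol-smoothing possible for discontinuous coefficients.
\end{abstract}

{\bf AMS-Classification:} 35S05, 47A53, 35R05, 58J20

\section{Introduction}

For smooth coefficients, the Fredholm property of a pseudodifferential operator is decided by ellipticity and by the behaviour at infinity. One would like to know how much of the smoothness can be given up. Abels and Pfeuffer \cite{AP1} proved the Fredholm property for elliptic, slowly varying symbols which belong to a H\"older space in $x$; see \cite{AP2,Yo} for refinements. For differential and classical operators continuity can be weakened to vanishing or small mean oscillation \cite{CFL,Ta}, and the topological degree survives in this class \cite{BN}. All these results use that the coefficients are almost constant on small cubes. Without that property ellipticity is not enough \cite{Me,DK}.

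A second group of results allows arbitrary measurable coefficients but restricts their \emph{values}. It contains the Lax--Milgram lemma, the condition of Cordes \cite{Co}, the theory of the Beltrami equation \cite{Bo,AIS}, and local sectoriality for singular integral operators on curves \cite{Si,DW}. The index of the signature operator with measurable coefficients was studied by Teleman \cite{Te}. Each of these results relies on a special structure. The aim of this paper is to determine which sets of values are admissible for a general system, to join the two groups of results, and to compute the index.

Let $n\ge2$, $N,d\in\N$, $m\in\R$ and $1<p<\infty$. We fix a classical symbol $B\colon\Rn\to\C^{d\times N}$ of order $m$, independent of $x$, and put $B_0(\xi):=\lim_{t\to\infty}\langle t\xi\rangle^{-m}B(t\xi)$ for $\xi\ne0$. We assume throughout that
\begin{equation}\label{eq:T}
B_0(\xi)\text{ is injective and }\Lambda(\xi):=\ran B_0(\xi)=\Lambda(-\xi)\quad\text{for all }\xi\neq0 .
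\end{equation}
We consider the symbols
\[
a(x,\xi)=A(x)B(\xi),\qquad A\in L^\infty(\Rn;\C^{N\times d}).
\]
The choice $B(\xi)=(\xi^\alpha I_N)_{|\alpha|\le m}$ gives all $N\times N$ differential systems of order $m$. An equation $\operatorname{div}(\sigma\nabla v-f)=0$ corresponds to $A=(\sigma,I)$ and $B_0=\binom{\Gamma}{I-\Gamma}$ with $\Gamma(\xi)=\xi\xi^T/|\xi|^2$.

\begin{Def}\label{def:stable}
A non-empty compact set $K\subset\C^{N\times d}$ is \emph{stable for $B$} (in $L^p$) if
\begin{equation}\label{eq:stable}
\|u\|_{H^m_p}\le \kappa\,\Big\|\min_{A\in K}|A\,B(D_x)u|\,\Big\|_{L^p}\qquad\text{for all }u\in H^m_p(\Rn)^N
\end{equation}
with some $\kappa>0$. It is \emph{$\kappa$-stable} if in addition $|A|\le\kappa$ on $K$. Stability for $B_0$ is defined in the same way, with $B_0(D_x)$ and $m=0$.
\end{Def}

This is a single a priori inequality, and it involves no adjoint. A set $\{A\}$ is stable for $B_0$ exactly if $AB_0$ is elliptic. The conditions of Lax--Milgram, Cordes and Bojarski give larger stable sets, see Lemma \ref{lem:basic} iv).

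The paper is organized as follows. Section \ref{sec:not} collects notation and the known results we use. Section \ref{sec:stable} studies stable sets. There we show that stability is preserved by a suitably normalized convex hull, derive two explicit criteria, and develop the symbol-smoothing. In Section \ref{sec:fred} these tools give our two main results. For the first one, let $\mathcal M(K)$ be the space of measurable maps $\Rn\to K$ with the complete metric $\int|A-A'|e^{-|x|}dx$.

\begin{thm}\label{thm:dich}
Let $K\subset\C^{N\times d}$ be non-empty and compact.
\begin{itemize}
\item[i)] If $K$ is stable for $B$, then $a(x,D_x)\colon H^m_p(\Rn)^N\to L^p(\Rn)^N$ is invertible for every $A\in\mathcal M(K)$.
\item[ii)] Otherwise the set of all $A\in\mathcal M(K)$ for which this operator is Fredholm is meagre.
\end{itemize}
The same holds for $B_0$ with $m=0$.
\end{thm}

We fix a unit vector $\nu$ and a mollifier $\rho_r=r^{-n}\rho(\cdot/r)$, where $0\le\rho\in C_0^\infty((-\frac12,\frac12)^n)$ and $\int\rho=1$.

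\begin{thm}\label{thm:main}
For every $\kappa\ge1$ there is an $\e>0$ with the following property. Let $A$ be measurable with $|A|\le\kappa$ and $|(AB_0(\nu))^{-1}|\le\kappa$ almost everywhere, and assume:
\begin{itemize}
\item[1)] There is an $r_0>0$ such that for every cube $Q$ of side length at most $r_0$ there is a set $K_Q$, $\kappa$-stable for $B_0$, with
\[
\frac1{|Q|}\int_Q\dist(A(x),K_Q)\,dx\le\e .
\]
\item[2)] There are $R_0>0$ and a finite open cover $\{\Omega_j\}$ of $S^{n-1}$ such that on each set $U_j=\{|x|>R_0,\ x/|x|\in\Omega_j\}$ the values of $A$ lie in a set which is stable for $B$.
\end{itemize}
Then $a(x,D_x)\colon H^m_p(\Rn)^N\to L^p(\Rn)^N$ is a Fredholm operator. Put
\[
a_r(x,\xi):=\big(\rho_r*[(AB_0(\nu))^{-1}A]\big)(x)\,B(\xi).
\]
For all sufficiently small $r$ and all sufficiently large $R$,
\begin{equation}\label{eq:index}
\ind a(x,D_x)=-\frac{(n-1)!}{(-2\pi i)^n(2n-1)!}\int_{|x|^2+|\xi|^2=R^2}\tr\,(a_r^{-1}da_r)^{2n-1},
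\end{equation}
where $\R^{2n}$ is oriented by $dx_1\wedge d\xi_1\wedge\dots\wedge dx_n\wedge d\xi_n$.
\end{thm}

With one-point sets $K_Q$, condition 1) is the hypothesis of small mean oscillation. With one fixed set it contains the Cordes condition. In general $K_Q$ may change with the position and the size of $Q$, and $A$ may have large jumps everywhere. The normalization in $a_r$ is needed: multiplying $A$ by a measurable sign does not change the index, but it can make $\rho_r*A$ vanish. As a condition on the local ranges of $A$, stability cannot be weakened at any point, see Corollary \ref{kor:local}.

The next two theorems make stability explicit. In the first we regard complex lines in $\C^2$ as points of the Riemann sphere.

\begin{thm}\label{thm:circle}
Let $N=1$, $d=2$, and let $K$ be non-empty and compact with $0\notin K$. The following are equivalent:
\begin{itemize}
\item[a)] $K$ is stable for $B_0$ in $L^p$ for some $p\in(1,\infty)$.
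\item[b)] $K$ is stable for $B_0$ in $L^2$.
\item[c)] Some circle strictly separates $\{\Lambda(\xi):\xi\ne0\}$ from $\{\ker A:A\in K\}$.
\end{itemize}
\end{thm}

Condition c) amounts to a G\aa rding inequality, which is therefore necessary in this case. For systems it is not, see Example \ref{ex:nonquad}. If $AB_0(\xi)$ is invertible, we write
\[
A^\xi:=(AB_0(\xi))^{-1}A .
\]

\begin{thm}\label{thm:exp}
Let $K$ be compact, let $AB_0(\xi)$ be invertible for all $A\in K$ and $\xi\neq0$, and fix $A_0\in K$. The exponents $p$ for which $K$ is stable for $B_0$ form an open, possibly empty, interval. If the matrices
\[
Z_A(\xi):=A^\nu B_0(\xi)\,\big(A_0^\nu B_0(\xi)\big)^{-1}-I,\qquad A\in K,\ \xi\ne0,
\]
are strictly upper triangular in a common basis, this interval is $(1,\infty)$. Otherwise it is bounded away from both $1$ and $\infty$.
\end{thm}

For $N=1$ the triangular case means that all principal symbols are proportional. So for \emph{any} two scalar elliptic differential operators $P_1,P_2$ of the same order with constant coefficients and non-proportional principal parts, and for each $p$ that is large or close to $1$, there is a measurable set $E$ such that $1_EP_1+1_{\Rn\setminus E}P_2$ is not Fredholm. Counterexamples of this kind for second order equations are in \cite{Me,AFS,DK}.

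Several ingredients are classical. The normalized averages are the lamination formula from the theory of composites \cite{Mi}. Convexity along the cone $\bigcup\Lambda(\xi)$ comes from compensated compactness \cite{Tar}. Iterated laminates were used to disprove $L^p$ estimates in \cite{AFS,BSV}. The real-variable argument in Subsection \ref{sub:smooth} follows the method of Caffarelli and Peral \cite{CP}, and the patching in Section \ref{sec:fred} is the local principle of Simonenko \cite{Si}.

Our results have two limitations. For an individual coefficient the hypotheses of Theorem \ref{thm:main} are sufficient but not necessary, since a special geometry can help, as in \cite{KK}. Moreover, we do not recover \cite{AP1}, where general symbols of type $(\rho,\delta)$ and a range of Sobolev orders are treated.

\section{Notations and Function Spaces}\label{sec:not}

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $H^m_p=\langle D_x\rangle^{-m}L^p$. The norm of $L^q$ is $\|\cdot\|_q$, also for vector-valued functions. Replacing $B$ by $B\langle\xi\rangle^{-m}$, \emph{we assume $m=0$ from now on}. The integral in \eqref{eq:index} is unchanged, since it is a homotopy invariant of the restriction of $a_r$ to the sphere. The letter $b$ denotes either $B$ or $B_0$.

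By Mikhlin's theorem $b(D_x)$ is bounded on $L^q$ for $1<q<\infty$. Away from the origin the convolution kernel $k$ of $B_0(D_x)$ satisfies $|k(x)|\le C|x|^{-n}$ and $|\nabla k(x)|\le C|x|^{-n-1}$.

Cubes have sides parallel to the axes, and $\lambda Q$ is the concentric dilate of $Q$. The mean of $g$ over $Q$ is $[g]_Q$, and $Mg(y)=\sup_{Q\ni y}[|g|]_Q$. The circle $\T=\R/2\pi\mathbb Z$ carries normalized measure. The relative interior of a convex set $L$ is $\ri L$. We put
\[
\mu_K(w):=\min_{A\in K}|Aw| .
\]
Minimizers over a compact set can be chosen measurably in $x$. Hence \eqref{eq:stable} says precisely that the operators $A(x)b(D_x)$, $A\in\mathcal M(K)$, are uniformly bounded from below.

\subsection{Perturbation and Index Results}

The first result is due to \v Sne\u{\i}berg \cite{Sn}; for the constants see \cite[Theorem 1.3.25]{Eg}.

\begin{thm}\label{thm:sn}
Let $1<q_0<p<q_1<\infty$. Let $P$ have norm at most $c$ on $L^{q_0}$ and on $L^{q_1}$, and an inverse of norm at most $c$ on $L^p$. Then $P$ has an inverse of norm at most $C$ on $L^q$ for $|q-p|\le\delta$, where $C,\delta>0$ depend only on $c,p,q_0,q_1$.
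\end{thm}

The next one is a special case of \cite[Theorem 3.1]{AM}.

\begin{thm}\label{thm:am}
Let $1<s<q<\infty$, $c\geq1$ and $0\le F,G\in L^s$. Suppose that on each cube $Q$ we have $F\le F_1+F_2$, with non-negative functions depending on $Q$ such that
\[
[F_1]_Q\le G(y),\qquad [F_2^q]_Q^{1/q}\le c\,MF(y)\qquad\text{for all }y\in Q .
\]
Then $\|F\|_s\le C\|G\|_s$ with $C=C(n,s,q,c)$.
\end{thm}

We also need the index formula of Fedosov and H\"ormander \cite[Section 7]{Ho}.

\begin{thm}\label{thm:fh}
Let $\bar a$ be a smooth $N\times N$ symbol with $|\partial_\xi^\alpha\partial_x^\beta\bar a|\le C_{\alpha,\beta}\langle\xi\rangle^{-|\alpha|}\langle x\rangle^{-|\beta|}$ which has a bounded inverse for $|x|^2+|\xi|^2\ge R^2$. Then $\bar a(x,D_x)$ is Fredholm on $L^p$, and its index is the right-hand side of \eqref{eq:index} with $\bar a$ in place of $a_r$.
\end{thm}

In \cite{Ho} this is stated on $L^2$ for the Weyl quantization, which differs from ours by a compact operator. The index does not depend on $p$, because there is a parametrix whose remainders have Schwartz kernels.

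\begin{lemma}\label{lem:comp}
Let $\phi\in C^\infty(\Rn)$ be homogeneous of degree zero for large $|x|$. Then $[B(D_x),\phi]$ is compact on $L^p$. If $\phi$ has compact support, $\phi\,(B-B_0)(D_x)$ and $(B-B_0)(D_x)\,\phi$ are compact, too.
\end{lemma}
\begin{proof}
By the symbol calculus the commutator has order $-1$ in both $x$ and $\xi$. The other two operators are products of a multiplication and a Fourier multiplier by bounded functions vanishing at infinity. So all three are compact on $L^2$. They are bounded on every $L^q$, $1<q<\infty$, and Krasnoselskii's interpolation theorem gives compactness on $L^p$.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $P$ be Fredholm on $L^p$, and let $P_r\to P$ and $P_r^*\to P^*$ strongly as $r\to0$. Suppose that $r_k\to0$, $u_k\rightharpoonup0$ and $P_{r_k}u_k\to0$ always imply $u_k\to0$, and that the same is true for the adjoints. Then $P_r$ is Fredholm with $\ind P_r=\ind P$ for small $r$.
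\end{lemma}
\begin{proof}
Let $k_+$ and $k_-$ be the dimensions of the kernel and the cokernel of $P$. Choose $R_\pm$ such that
\[
\mathcal P=\begin{pmatrix}P&R_-\\R_+&0\end{pmatrix}\colon L^p\oplus\C^{k_-}\to L^p\oplus\C^{k_+}
\]
is invertible, and define $\mathcal P_r$ with $P_r$ in place of $P$. Suppose that $\mathcal P_{r_k}(u_k,c_k)\to0$ for unit vectors $(u_k,c_k)$ and $r_k\to0$. Since $P_r^*\to P^*$ strongly, every weak limit point lies in $\ker\mathcal P=\{0\}$. Hence $c_k\to0$, $u_k\rightharpoonup0$ and $P_{r_k}u_k\to0$. This gives $u_k\to0$, a contradiction. So $\mathcal P_r$ is bounded from below for small $r$, and in the same way so is $\mathcal P_r^*$. Thus $\mathcal P_r$ is invertible and $\ind P_r=k_+-k_-$.
\end{proof}

\section{Stable Sets and their Properties}\label{sec:stable}

\begin{lemma}\label{lem:basic}
Let $K$ be $\kappa$-stable for $b$.
\begin{itemize}
\item[i)] $|(Ab(\xi))^{-1}|\le\kappa$ for all $A\in K$ and $\xi\ne0$.
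\item[ii)] $K$ is $\kappa$-stable for $B_0$.
\item[iii)] A sufficiently small closed neighbourhood of $K$ is stable for $b$.
\end{itemize}
Moreover:
\begin{itemize}
\item[iv)] A compact set $K$ is stable for $B_0$ in $L^2$ if some Hermitian form $H$ on $\C^d$ is positive definite on every $\Lambda(\xi)$ and negative definite on every $\ker A$, $A\in K$.
\end{itemize}
\end{lemma}
\begin{proof}
For i), test \eqref{eq:stable} with $e^{i\xi\cdot x}\varphi(\delta x)v$, where $\hat\varphi\in C_0^\infty$ and $v\in\C^N$, and let $\delta\to0$.

For ii), test with $u(\lambda x)$, where $\hat u\in C_0^\infty(\Rn\setminus\{0\})$. Such $u$ are dense in $L^p$, and $b(\lambda D_x)u\to B_0(D_x)u$ in $L^p$ as $\lambda\to\infty$.

If $K'$ is the $\delta$-neighbourhood of $K$, then $\mu_K(w)\le\mu_{K'}(w)+\delta|w|$. This gives iii).

In iv), Plancherel's theorem yields $\int H(B_0(D_x)u)\,dx\ge c\|u\|_2^2$. Also $H\le C\mu_K^2$, because $\mu_K$ is positive on the compact set $\{|w|=1,\ H(w)\ge0\}$.
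\end{proof}

\subsection{Lamination}

Let $K$ be $\kappa$-stable for $b$. With $C_0:=\kappa\|b(D_x)\|_{\mathcal L(L^p)}$ and
\[
V(w):=C_0^p\,\mu_K(w)^p-|w|^p
\]
we have $\int V(b(D_x)u)\,dx\ge0$ for all $u\in L^p$. This inequality persists if fast one-dimensional oscillations are added.

\begin{lemma}\label{lem:osc}
Let $u\in L^p$ and $\xi_1,\dots,\xi_k\ne0$. Let $\psi_j(x,t_1,\dots,t_j)\in L^p(\Rn\times\T^j)^N$ have mean zero in $t_j$. Then
\[
\int_{\Rn}\int_{\T^k}V\Big(b(D_x)u+\sum_{j=1}^kB_0(\xi_j)\psi_j\Big)\,dt\,dx\ge0 .
\]
\end{lemma}
\begin{proof}
The function $V$ is continuous and homogeneous of degree $p$. Hence $w\mapsto\int V(w)$ is uniformly continuous on bounded subsets of $L^p$. We may therefore assume that each $\psi_j$ is a trigonometric polynomial in $t$ whose coefficients have Fourier transforms in $C_0^\infty$.

We use induction on $k$, the case $k=0$ being known. Write $\psi_1=\sum_{l\ne0}\varphi_l(x)e^{ilt_1}$. By \eqref{eq:T} there is a matrix $J$ with $B_0(-\xi_1)J=B_0(\xi_1)$. Put
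\[
u_\lambda:=u+\sum_{l>0}\varphi_l\,e^{il\lambda\xi_1\cdot x}+\sum_{l<0}J\varphi_l\,e^{il\lambda\xi_1\cdot x}.
\]
Since $b(\eta+l\lambda\xi_1)\to B_0(l\xi_1)$ in $C^\infty_{\rm loc}(\R^n_\eta)$, we obtain
\[
\big\|b(D_x)u_\lambda-b(D_x)u-B_0(\xi_1)\psi_1(x,\lambda\xi_1\cdot x)\big\|_p\to0\qquad\text{as }\lambda\to\infty .
\]
Apply the case $k-1$ to $u_\lambda$ and the functions $\psi_j(x,\lambda\xi_1\cdot x,t_2,\dots,t_j)$, $j\ge2$. The claim follows as $\lambda\to\infty$, because $\int G(x,\lambda\xi_1\cdot x)\,dx\to\iint G(x,t_1)\,dt_1\,dx$ for every $G\in L^1(\Rn;C(\T))$.
\end{proof}

The convex hull of a stable set can contain the zero matrix. It is stable, however, after a normalization. We put
\[
K^\xi:=\conv\{A^\xi:A\in K\}.
\]
This set is compact, and $AB_0(\xi)=I$ for all $A\in K^\xi$.

\begin{prop}\label{prop:conv}
If $K$ is $\kappa$-stable for $b$, then $K^\xi$ is $\kappa'$-stable for $b$, where $\kappa'$ depends only on $\kappa$, $b$ and $p$.
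\end{prop}
\begin{proof}
Let $w=b(D_x)u$. Consider a coefficient $\hat A(x)=\sum_{i=1}^k\theta_i(x)A_i^\xi$, where $A_i\in K$ and the $\theta_i\ge0$ are measurable with sum $1$. Divide $\T$ into consecutive arcs of measures $\theta_i(x)$, and let $i(x,t)$ be the number of the arc containing $t$. The function
\[
\psi(x,t):=\big(\hat A(x)-A^\xi_{i(x,t)}\big)w(x)
\]
has mean zero in $t$. For $i=i(x,t)$ we have
\[
A_i\big(w+B_0(\xi)\psi\big)=A_iB_0(\xi)\big(A_i^\xi w+\psi\big)=A_iB_0(\xi)\,\hat Aw .
\]
Jensen's inequality and Lemma \ref{lem:osc} give
\[
\|w\|_p\le\|w+B_0(\xi)\psi\|_{L^p(\Rn\times\T)}\le C_0\kappa|B_0(\xi)|\,\|\hat Aw\|_p .
\]
Every element of $\mathcal M(K^\xi)$ is a uniform limit of such $\hat A$. Finally $\|u\|_p\le\kappa^2\|w\|_p$ by \eqref{eq:stable}, and $|A^\xi|\le\kappa^2$ on $K$ by Lemma \ref{lem:basic}.
\end{proof}

\begin{prop}\label{prop:inv}
Let $K$ be $\kappa$-stable for $b$ in $L^p$.
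\begin{itemize}
\item[i)] For every $A\in\mathcal M(K)$ the operator $A(x)b(D_x)$ has an inverse of norm at most $\kappa$ on $L^p$.
\item[ii)] If $K$ is also stable in $L^q$, the two inverses agree on $L^p\cap L^q$, and $K$ is stable for all exponents between $p$ and $q$.
\item[iii)] $K$ is $\kappa'$-stable in $L^q$ for $|q-p|\le\delta$, where $\kappa',\delta>0$ depend only on $\kappa$, $b$ and $p$.
\end{itemize}
\end{prop}
\begin{proof}
Multiplication by $A(x)B_0(\nu)$ is invertible, so it suffices to invert $A(x)^\nu b(D_x)$. Fix $A_0\in K$ and put
\[
P_t:=\big((1-t)A_0^\nu+tA(x)^\nu\big)b(D_x),\qquad 0\le t\le1 .
\]
By Proposition \ref{prop:conv} the $P_t$ are uniformly bounded from below. The multiplier $P_0$ is invertible by Lemma \ref{lem:basic} and Mikhlin's theorem. Finitely many Neumann series now lead from $P_0^{-1}$ to $P_1^{-1}$. This proves i), the bound being \eqref{eq:stable}.

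In ii) we choose the steps so small that all these series converge on both spaces. Then the inverses agree, and the Riesz--Thorin theorem applies to them. Part iii) follows from i) and Theorem \ref{thm:sn}.
\end{proof}

Necessary conditions for stability will be read off from the following function.

\begin{prop}\label{prop:barrier}
Let $K$ be stable for $B_0$, and let the spaces $\Lambda(\xi)$ span $\C^d$. Then there is a function $\Phi\colon\C^d\to\R$ such that for all $\xi\neq0$:
\begin{itemize}
\item[i)] $\Phi(cz)=|c|^p\Phi(z)$ for all $c\in\C$,
\item[ii)] $\Phi$ is convex on every affine space $z+\Lambda(\xi)$, and $\Phi\ge0$ on $\Lambda(\xi)$,
\item[iii)] $\Phi(z)\le-|z|^p$ whenever $z\in\ker A$ and $A\in K\cup K^\xi$.
\end{itemize}
\end{prop}
\begin{proof}
We define
\[
\Phi(z):=\inf\int_{\T^k}V\Big(z+\sum_{j=1}^kB_0(\xi_j)v_j(t_1,\dots,t_j)\Big)\,dt ,
\]
where the infimum is over all $k\ge0$, all $\xi_j\ne0$ and all bounded measurable $v_j$ of mean zero in $t_j$. Clearly $\Phi\le V$. Lemma \ref{lem:osc} with $u=0$ and $\psi_j=1_Q(x)v_j$ shows $\Phi(0)=0$. Property i) is inherited from $V$.

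Let $z=\theta z'+(1-\theta)z''$ with $0<\theta<1$ and $z'-z''\in\Lambda(\xi)$. Use a first variable $t_1$ to replace $z$ by $z'$ on an arc $I$ of measure $\theta$, and by $z''$ on its complement. Continue, in new variables, with a competitor for $z'$ multiplied by $1_I(t_1)$, and then with a competitor for $z''$ multiplied by $1-1_I(t_1)$. This proves
\[
\Phi(z)\le\theta\Phi(z')+(1-\theta)\Phi(z'').
\]
If $\Phi(z')=-\infty$, it follows that $\Phi=-\infty$ on $z'+\Lambda(\xi)$. Since these spaces span $\C^d$, repeating this would give $\Phi(0)=-\infty$. So $\Phi$ is finite. For $z\in\Lambda(\xi)$ we get $0=\Phi(0)\le\frac12(\Phi(z)+\Phi(-z))=\Phi(z)$. Hence ii) holds.

For $A\in K$, iii) follows from $\Phi\le V$. Let $A=\sum\theta_iA_i^\xi\in K^\xi$ and $Az=0$. Then $z_i:=z-B_0(\xi)A_i^\xi z$ lies in $\ker A_i$, and $\sum\theta_iz_i=z$. Thus $\Phi(z)\le-\sum\theta_i|z_i|^p\le-|z|^p$.
\end{proof}

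\subsection{Explicit Criteria}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
Identify a line in $\C^2$ with the orthogonal projection onto it. These projections form a round sphere in the three-dimensional affine space of Hermitian matrices of trace one. Circles are the plane sections, that is, the zero sets of indefinite Hermitian forms. So c) implies b) by Lemma \ref{lem:basic} iv), and b) implies a).

Assume that a) holds and c) fails. Then the convex hulls of the two compact sets of projections intersect. Hence
\[
\sum_i\lambda_i\,(\Pi_i,1)+\sum_j\lambda_j'\,(-\Pi_j',0)=(0,1)
\]
with positive coefficients, where $\Pi_i$ belongs to some $\Lambda(\xi)$ and $\Pi'_j$ to some $\ker A$. This is an equation in a real vector space of dimension five. By Carath\'eodory's theorem for cones we may assume that there are at most five terms.

By Lemma \ref{lem:basic} i) no $\Lambda(\xi)$ is a kernel. So each of the two sums involves at least two different lines; otherwise both would have rank one and the same range. In particular Proposition \ref{prop:barrier} applies. One sum involves exactly two lines, and the other at most three.

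Choose linear coordinates in which the two lines are the axes. The other lines are then spanned by vectors $(1,c_1),(1,c_2),(1,c_3)$, where repetitions are allowed. The off-diagonal entry of the relation gives
\begin{equation}\label{eq:c}
\alpha_1c_1+\alpha_2c_2+\alpha_3c_3=0\qquad\text{with }\alpha_1,\alpha_2,\alpha_3>0 .
\end{equation}

\emph{Case 1: the axes are of the form $\Lambda(\xi)$.} Then $\Phi(1,\cdot)$ is convex and negative at each $c_j$. By \eqref{eq:c} we get $\Phi(1,0)<0$, contradicting Proposition \ref{prop:barrier} ii).

\emph{Case 2: the axes are kernels.} Then $\Phi(1,0)<0$ and $\Phi(0,\cdot)\le0$, and $\Phi$ is convex in the directions $(1,c_j)$. If $\Phi(1,z)<0$, then $\Phi<0$ at
\[
(1-s)(1,z)+s(0,z-c_j)=(1-s)\Big(1,\frac{z-sc_j}{1-s}\Big),\qquad0\le s<1 .
\]
We start from $z=0$ and apply this first with $j=1$ and then with $j=2$. It follows that $\Phi(1,-\beta_1c_1-\beta_2c_2)<0$ for all $\beta_1,\beta_2\ge0$. By \eqref{eq:c} this includes $\Phi(1,c_3)<0$, again a contradiction.
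\end{proof}

For systems, the condition in Lemma \ref{lem:basic} iv) is not necessary.

\begin{ex}\label{ex:nonquad}
Let $n=2$, $\omega(\xi)=(\xi_1-i\xi_2)/(\xi_1+i\xi_2)$ and $B_0=\binom{I_N}{\omega I_N}$. The Beurling transform $\omega(D_x)$ has a finite norm $c$ on $L^2(\R^2;\ell^4)$, see \cite{BCP}. Put $\tau=1/(2c)$ and
\[
K:=\{(I_N,-\Theta):\|\Theta\|_{\ell^4_N\to\ell^4_N}\le\tau\}.
\]
A Neumann series in $L^2(\R^2;\ell^4_N)$ shows that $K$ is stable in $L^2$ for every $N$.

Suppose that $H$ is a form as in Lemma \ref{lem:basic} iv). The maps $(x,y)\mapsto(Ux,\zeta Uy)$, with $U$ a signed permutation and $|\zeta|=1$, permute the spaces $\Lambda(\xi)$ and also the kernels. Averaging over them, we may assume $H=\alpha|x|^2-\beta|y|^2$. Testing with $(v,\omega v)$ and $(0,y)$ gives $\alpha>\beta>0$. Testing with $(\Theta y,y)$ then shows that every admissible $\Theta$ is a Euclidean contraction. But $\Theta y=\tau N^{-1/4}y_1(1,\dots,1)$ is admissible and has Euclidean norm $\tau N^{1/4}$. So no such form exists if $N>\tau^{-4}$.
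\end{ex}

In the next proof we use Levitzki's theorem: a semigroup of nilpotent matrices is strictly upper triangular in some basis \cite{RR}.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
The set of exponents is an open interval by Proposition \ref{prop:inv}. For $A\in\mathcal M(K)$ we have
\begin{equation}\label{eq:fact}
A(x)^\nu B_0(D_x)=\big(I+Z_{A(x)}(D_x)\big)\,A_0^\nu B_0(D_x).
\end{equation}
In the triangular case the $N$-th power of $Z_{A(x)}(D_x)$ vanishes. Then \eqref{eq:fact} has uniformly bounded inverses on each $L^p$, and $K$ is stable for all $p$.

Now let $K$ be stable for arbitrarily large $p$. We show in three steps that we are in the triangular case. Restricting all matrices to the span of the $\Lambda(\xi)$, we may assume that this span is $\C^d$.

\emph{Step 1: a saturated hull.} Among the convex sets $(\cdots(K^{\xi_1})\cdots)^{\xi_k}$ with $k\ge1$ and $\xi_k=\nu$, choose a set $L$ of maximal dimension. It contains $A^\nu$ for all $A\in K$. By Proposition \ref{prop:conv} it is stable whenever $K$ is.

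For each $\xi$ the normalizations $L\to L^\xi\to(L^\xi)^\nu$ are continuous and injective, since they can be undone by normalizing again. By maximality $\dim L^\xi=\dim L$. By invariance of domain, $A\mapsto A^\xi$ maps $\ri L$ into $\ri L^\xi$.

Let $A\in\ri L$ and $A'\in L$. We can then write $A^\xi=\theta(A')^\xi+(1-\theta)A''$ with $A''\in L^\xi$ and $0<\theta\le1$. For $z\in\ker A$ put
\[
z':=z-B_0(\xi)(A')^\xi z\in\ker A',\qquad z'':=z-B_0(\xi)A''z\in\ker A''.
\]
Then $z=\theta z'+(1-\theta)z''$. If $\Phi$ is the function of Proposition \ref{prop:barrier} for $L$ and an exponent $p$, we obtain
\begin{equation}\label{eq:step}
\Phi(z)\le\theta\,\Phi(z').
\end{equation}
Here $\theta$ depends neither on $z$ nor on $p$.

\emph{Step 2: closed loops.} Fix $A_*\in\ri L$ and put $Y=\ker A_*$. Let $\pi_\xi=I-B_0(\xi)A_*^\xi$ be the projection onto $Y$ along $\Lambda(\xi)$, and define
\[
X(\xi,A):=\pi_\xi B_0(\nu)A|_Y\colon Y\to Y,\qquad A\in L .
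\]
For small real $t$ the matrix $A_t=A_*-t(A-A_*)$ lies in $\ri L$. Apply \eqref{eq:step} from $A_*$ to $A_t$ in direction $\nu$, and then from $A_t$ to $A_*$ in direction $\xi$. This gives $\Phi(y)\le\theta\,\Phi((I+tX(\xi,A))y)$ for all $y\in Y$, with a new $\theta>0$.

Let $X_j=X(\xi_j,A_j)$ for $j=1,\dots,k$, and let $G=\prod_j(I+t_jX_j)$ with small real $t_j$. By iteration, $\Phi(y)\le\theta\,\Phi(Gy)$ on $Y$ for some $\theta>0$ independent of $p$. If $Gy=\lambda y$ with $y\neq0$, then $\Phi(y)\le\theta|\lambda|^p\Phi(y)$ and $\Phi(y)<0$. Hence $\theta|\lambda|^p\le1$. Letting $p\to\infty$ we get $|\lambda|\le1$, and therefore $|\tr G|\le\dim Y$.

\emph{Step 3: traces.} Take $t_j=\pm\tau$ with a small $\tau>0$. The average of $\tr G$ over all choices of signs is $\dim Y$. So $\tr G=\dim Y$ for each choice. Multiplying by $t_1\cdots t_k$ and averaging gives $\tr(X_1\cdots X_k)=0$.

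Since $A_*B_0(\nu)=AB_0(\nu)=I$ for $A\in L$, we have
\begin{equation}\label{eq:Z}
Z^*_A(\xi):=AB_0(\xi)(A_*B_0(\xi))^{-1}-I=A(I-\pi_\xi)B_0(\nu)-I=-A\pi_\xi B_0(\nu).
\end{equation}
By cyclicity of the trace, every product of matrices $Z^*_A(\xi)$ has trace zero. This applies to the powers of such a product as well, so all products are nilpotent. By Levitzki's theorem the $Z_A^*(\xi)$ are strictly upper triangular in a common basis. For $A\in K$ we have $I+Z_A=(I+Z^*_{A^\nu})(I+Z^*_{A_0^\nu})^{-1}$, so the same holds for the $Z_A(\xi)$.

It remains to treat the case that $K$ is stable for $p$ arbitrarily close to $1$. Let now $Y=\ker A_0$, and let $\pi_\xi$ be the projection onto $Y$ along $\Lambda(\xi)$. The calculation \eqref{eq:Z} shows
\[
Z_A(\xi)=\delta_AT(\xi),\qquad\text{where }\delta_A:=A^\nu|_Y,\quad T(\xi):=-\pi_\xi B_0(\nu).
\]
We may assume $Y\ne\{0\}$. The symbol $T$ is even by \eqref{eq:T}, $T(\nu)=0$ and $\delta_{A_0}=0$. By \eqref{eq:fact} and Proposition \ref{prop:inv}, the operators $I+\delta_{A(x)}T(D_x)$ have uniformly bounded inverses on $L^p$. Then so do the operators $I+T(D_x)\delta_{A(x)}$, and so do their adjoints on $L^{p'}$. This means that $\{(I,\delta_A^*):A\in K\}$ is stable for the symbol $\binom{I}{T^*}$ in $L^{p'}$.

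By the part already proved, the matrices $\delta_A^*T(\xi)^*$ are strictly upper triangular in a common basis. Hence all sufficiently long products of matrices $T(\xi)\delta_A$ vanish, and so do all sufficiently long products of matrices $\delta_AT(\xi)$. Levitzki's theorem completes the proof.
\end{proof}

\subsection{Symbol-Smoothing}\label{sub:smooth}

We call $A$ \emph{$(\kappa,\e)$-stable on a cube $Q$} if there is a convex set $K_Q$, $\kappa$-stable for $B_0$, with $[\dist(A,K_Q)]_Q\le\e$.

\begin{prop}\label{prop:mean}
For every $\kappa$ there are $\e,C>0$ with the following property. If $|A|\le\kappa$ and $A$ is $(\kappa,\e)$-stable on every cube, then
\[
\|u\|_p\le C\|A(x)B_0(D_x)u\|_p\qquad\text{for all }u\in L^p .
\]
\end{prop}
\begin{proof}
By Proposition \ref{prop:inv} iii) we can choose $1<p_0<s<p<p_1$ with $1/p_0-1/p_1<1/n$ such that all $\kappa$-stable sets are uniformly stable in $L^{p_0}$ and $L^{p_1}$. Below, $C$ does not depend on $\e$. Let $u$ be a Schwartz function and put
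\[
w=B_0(D_x)u,\qquad f=Aw,\qquad F=(|u|+|w|)^{p_0}.
\]
Fix a cube $Q$ of side length $\ell$ and a point $y\in Q$. Choose $\eta\in C_0^\infty(2Q)$ with $0\le\eta\le1$, $\eta=1$ on $Q$ and $|\nabla\eta|\le C/\ell$. The function $h:=B_0(D_x)(\eta u)-\eta w$ lies in $L^{p_0}\cap L^{p_1}$. We claim that
\begin{equation}\label{eq:h}
\|h\|_{p_1}\le C|Q|^{1/p_1}MF(y)^{1/p_0}.
\end{equation}
Write $u=u'+u''$ with $u'=1_{4Q}u$. Then $h=[B_0(D_x),\eta]u'-\eta B_0(D_x)u''$.

The first term is bounded pointwise by $g*|u'|$, where $g(x)=C\min\{\ell^{-1}|x|^{1-n},|x|^{-n}\}$. Define $\gamma$ by $1-1/\gamma=1/p_0-1/p_1$. Then $1<\gamma<n/(n-1)$ and $\|g\|_\gamma=C\ell^{n/\gamma-n}$. Young's inequality gives the bound \eqref{eq:h} for this term.

By the estimate for $\nabla k$, the oscillation of $B_0(D_x)u''$ on $2Q$ is at most $CMu(y)\le CMF(y)^{1/p_0}$. Since $B_0(D_x)u''=w-B_0(D_x)u'$, its $L^{p_0}$-mean over $2Q$ satisfies the same bound. So $|B_0(D_x)u''|\le CMF(y)^{1/p_0}$ on $2Q$, and \eqref{eq:h} follows.

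For $x\in\Rn$ let $A'(x)$ be the point of $K_{2Q}$ nearest to $A(x)$, and put $P'=A'(x)B_0(D_x)$. By Proposition \ref{prop:inv}, $P'$ is invertible on $L^{p_0}$ and $L^{p_1}$, with consistent inverses and uniform bounds. We have $P'(\eta u)=\eta f+\eta(A'-A)w+A'h$. Hence $\eta u=u_1+u_2$, where
\[
u_1:=(P')^{-1}\big(\eta f+\eta(A'-A)w\big),\qquad u_2:=(P')^{-1}(A'h).
\]
On $Q$ we have $u=u_1+u_2$ and $w=B_0(D_x)u_1+B_0(D_x)u_2-h$. So $F\le F_1+F_2$ on $Q$, where
\[
F_1:=2^{p_0}\big(|u_1|+|B_0(D_x)u_1|\big)^{p_0},\qquad F_2:=2^{p_0}\big(|u_2|+|B_0(D_x)u_2|+|h|\big)^{p_0}.
\]
The $L^{p_1}$ bound and \eqref{eq:h} give $[F_2^{p_1/p_0}]_Q^{p_0/p_1}\le CMF(y)$. Moreover $|A'-A|\le2\kappa$ and $[|A'-A|]_{2Q}\le\e$. The $L^{p_0}$ bound and H\"older's inequality therefore give
\[
[F_1]_Q\le CM(|f|^{p_0})(y)+C\e^{1-p_0/s}M(|w|^s)(y)^{p_0/s}.
\]
We apply Theorem \ref{thm:am} with the exponents $p/p_0<p_1/p_0$, and then the maximal theorem. The result is
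\[
\|u\|_p^{p_0}\le C\|f\|_p^{p_0}+C\e^{1-p_0/s}\|u\|_p^{p_0}.
\]
For small $\e$ the last term is absorbed. The claim follows by density.
\end{proof}

For a coefficient $A$ and $r>0$ we write $A_{[r]}:=\rho_r*A$, and $A_{[0]}:=A$. As $r\to0$ we have $A_{[r]}\to A$ boundedly and almost everywhere. So the corresponding operators and their adjoints converge strongly. They need not converge in norm.

\begin{prop}\label{prop:per}
For every $\kappa$ there is an $\e>0$ with the following property. Let $A$ be periodic in each variable, $|A|\le\kappa$, and let $A$ be $(\kappa,\e)$-stable on every cube. Then the operators $A_{[r]}(x)B_0(D_x)$, $r\ge0$, have uniformly bounded inverses on $L^p$.
\end{prop}
\begin{proof}
The distance to a convex set $K$ is a convex function. Therefore
\begin{equation}\label{eq:jensen}
\dist(A_{[r]},K)\le\rho_r*\dist(A,K).
\end{equation}
If $Q$ has side length at least $r$, this gives $[\dist(A_{[r]},K_{2Q})]_Q\le2^n\e$. Otherwise let $Q'$ be the concentric cube of side length $2r$. Then $\dist(A_{[r]},K_{Q'})\le2^n\|\rho\|_\infty\e$ on $Q$. By Proposition \ref{prop:mean}, the operators $P_r=A_{[r]}(x)B_0(D_x)$, $r\geq 0$, are uniformly bounded from below if $\e$ is small.

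They depend continuously in norm on $r\in(0,\infty]$, where $A_{[\infty]}$ is the mean value of $A$. The multiplier $P_\infty$ is bounded from below, hence invertible by Proposition \ref{prop:inv}. By the method of continuity $P_r$ is invertible for all $r>0$. So the $P_r^*$, $r>0$, are uniformly bounded from below. Their strong limit $P_0^*$ is then bounded from below, and $P_0$ is invertible.
\end{proof}

\section{Fredholm Property of Operators with Measurable Coefficients}\label{sec:fred}

We can now prove the two main theorems. Recall that $P$ is not Fredholm if there is a \emph{singular sequence}, that is, unit vectors $u_j\rightharpoonup0$ with $Pu_j\to0$.

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Part i) is Proposition \ref{prop:inv} i). Let $K$ not be stable for $b$. Let $\mathcal G_j$ be the set of all $A\in\mathcal M(K)$ for which some unit vector $u\in L^p$ satisfies
\[
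\|A(x)b(D_x)u\|_p<1/j\qquad\text{and}\qquad\|u\|_{L^p(\{|x|<j\})}<1/j .
\]
This set is open by dominated convergence.

To see that it is dense, let $A\in\mathcal M(K)$ and $R>j$. Choose a unit vector $u$ with $\|\mu_K(b(D_x)u)\|_p<1/(2j)$. After a translation, $u$ and $b(D_x)u$ are as small as we wish in $L^p(\{|x|<R\})$. For $|x|\ge R$ replace $A(x)$ by a minimizer of $|A'\,b(D_x)u(x)|$ over $A'\in K$. The new coefficient lies in $\mathcal G_j$, and it tends to $A$ as $R\to\infty$.

Every $A\in\bigcap_j\mathcal G_j$ has a singular sequence. This proves ii).
\end{proof}

Together with Theorem \ref{thm:circle} this determines the spectrum of a typical singular integral operator with a measurable coefficient. The set $W$ below is the one found by Wielandt \cite{Wi} for sums of normal matrices.

\begin{kor}
Let $\beta$ be a scalar symbol which is even, homogeneous of degree zero and smooth on $S^{n-1}$. Let $K\subset\C$ be non-empty and compact. Let $W$ be the set of all $\lambda\in\C$ for which no circle or line strictly separates $\lambda-K$ from $\beta(S^{n-1})$. Then the $L^2$-spectrum of $\alpha(x)+\beta(D_x)$ is contained in $W$ for every $\alpha\in\mathcal M(K)$. For all $\alpha$ outside a meagre set, both the spectrum and the essential spectrum are equal to $W$.
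\end{kor}
\begin{proof}
Apply Theorems \ref{thm:dich} and \ref{thm:circle} to $B_0=\binom1\beta$ and $A=(\alpha-\lambda,1)$. For the last claim let $\lambda$ run through a countable dense subset of $W$, and use that the essential spectrum is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: normalization.} Replacing $A(x)$ by $A(x)^\nu$ changes the operator by an invertible factor. The map $A\mapsto A^\nu$ is Lipschitz on the set $\{|A|\le\kappa,\ |(AB_0(\nu))^{-1}|\le\kappa\}$. By Lemma \ref{lem:basic} this set contains every $\kappa$-stable set. We apply Proposition \ref{prop:conv}, and change $\kappa$ and $\e$ by factors independent of $\e$. We may then assume:
\begin{itemize}
\item $AB_0(\nu)=I$,
\item $A$ is $(\kappa,\e)$-stable on all cubes of side length at most $r_0$,
\item on $U_j$ the values of $A$ lie in a convex set $L_j$ which is stable for $B$.
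\end{itemize}
Put $P_r:=A_{[r]}(x)B(D_x)=a_r(x,D_x)$ for $r\ge0$.

\emph{Step 2: invertible local models.} Choose a finite smooth partition of unity $\{\phi_i\}$ on $\Rn$ whose members are of two types.

A function of the first type has compact support in the interior of a cube $Q_i$ of side length $r_0$. We put $b_i=B_0$, and let $A^{(i)}$ be the periodic extension of $A|_{Q_i}$ obtained by successive reflections in the faces. The reflections fold a cube of side length $\ell\le r_0$ at most $2^n$-to-one into a cube of side length $\ell$ in $Q_i$. A cube of side length $\ell>r_0$ meets at most $(3\ell/r_0)^n$ copies of $Q_i$. Hence $A^{(i)}$ is $(\kappa,3^n\e)$-stable on every cube.

A function of the second type is homogeneous of degree zero for large $|x|$, and its support has positive distance from the complement of some $U_j$. We put $b_i=B$, and let $A^{(i)}$ be equal to $A$ on $U_j$ and to a fixed element of $L_j$ elsewhere. By convexity $A^{(i)}_{[r]}$ has values in $L_j$.

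If $\e$ is small, Propositions \ref{prop:per} and \ref{prop:inv} show that the operators
\[
P_{i,r}:=A^{(i)}_{[r]}(x)\,b_i(D_x),\qquad r\ge0,
\]
have uniformly bounded inverses. For small $r$ we have $A^{(i)}_{[r]}=A_{[r]}$ on $\supp\phi_i$.

\emph{Step 3: Fredholm property and invariance of the index.} By Lemma \ref{lem:comp} the operators
\[
C_i:=b_i(D_x)\phi_i-\phi_iB(D_x),\qquad C_i':=B(D_x)\phi_i-\phi_ib_i(D_x)
\]
are compact. They do not depend on $r$. For small $r\ge0$,
\[
P_{i,r}\phi_i=\phi_iP_r+A^{(i)}_{[r]}C_i,\qquad P_r\phi_i=\phi_iP_{i,r}+A_{[r]}C_i' .
\]
We use the first identity and the adjoint of the second, invert $P_{i,r}$ and $P_{i,r}^*$, and sum over $i$. This gives, uniformly for small $r\ge0$,
\begin{align*}
\|u\|_p&\le C\|P_ru\|_p+C\sum_i\|C_iu\|_p,\\
\|v\|_{p'}&\le C\|P_r^*v\|_{p'}+C\sum_i\|(C_i')^*A_{[r]}^*v\|_{p'} .
\end{align*}
For $r=0$ these estimates show that $P_0$ is Fredholm. If $r_k\to0$ and $v_k\rightharpoonup0$, then $A_{[r_k]}^*v_k\rightharpoonup0$. So the estimates also verify the hypotheses of Lemma \ref{lem:strong}. Therefore $\ind P_0=\ind P_r$ for small $r$.

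\emph{Step 4: the index formula.} Let $0<r\le r_0$ be small. By \eqref{eq:jensen}, each value of $A_{[r]}$ is within $\|\rho\|_\infty\e$ of a $\kappa$-stable set. If $\e$ is small, Lemma \ref{lem:basic} gives
\begin{equation}\label{eq:ell}
|(A_{[r]}(x)B_0(\xi))^{-1}|\le2\kappa\qquad\text{for all }x\in\Rn,\ \xi\ne0 .
\end{equation}
Choose an open cover $\{\Omega_j'\}$ of $S^{n-1}$ with $\overline{\Omega_j'}\subset\Omega_j$. For small $r$, the values of $A_{[r]}$ on $U_j':=\{|x|>R_0+1,\ x/|x|\in\Omega'_j\}$ lie in $L_j$.

Let $R>R_0+1$. Choose a smooth non-decreasing function $\chi$ with $\chi(t)=t$ for $t\le R$ which is constant for $t\ge R+1$. Put
\[
\bar A(x):=A_{[r]}\big(\chi(|x|)\,x/|x|\big),\qquad A_t:=(1-t)A_{[r]}+t\bar A,\quad0\le t\le1 .
\]
Each $A_t$ is uniformly continuous, agrees with $A_{[r]}$ for $|x|\le R$, and maps $U_j'$ into $L_j$. By \eqref{eq:ell} and Lemma \ref{lem:basic}, its values lie in a compact set of matrices $A'$ for which $A'B_0$ is elliptic. By Mikhlin's theorem the one-point sets $\{A'\}$ are $\kappa''$-stable for $B_0$ with a common $\kappa''$. So $A_t$ satisfies 2), and it satisfies 1) with $\kappa''$ and any prescribed $\e$.

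By Steps 1--3, $A_t(x)B(D_x)$ is Fredholm for all $t$. This family is continuous in norm. Hence $\ind P_r=\ind\bar a(x,D_x)$, where $\bar a(x,\xi)=\bar A(x)B(\xi)$.

The coefficient $\bar A$ is smooth, and homogeneous of degree zero for large $|x|$. So $\bar a$ satisfies the symbol estimates of Theorem \ref{thm:fh}. By Lemma \ref{lem:basic} i) it has a bounded inverse for $|x|>R_0+1$. By \eqref{eq:ell} it has a bounded inverse for $|\xi|\ge R_1$, with $R_1$ independent of $r$ and $R$. Let $R>R_0+1+R_1$. Then Theorem \ref{thm:fh} applies, and $\bar a=a_r$ on the sphere $|x|^2+|\xi|^2=R^2$. This proves \eqref{eq:index}.
\end{proof}

Finally we show that stability is the exact condition on the local ranges of the coefficient. Let $\overline{\Rn}$ be the compactification of $\Rn$ by the sphere of directions. For $x\in\overline{\Rn}$, let $K_x$ be the intersection of the essential ranges of $A$ on all neighbourhoods of $x$. We call $x$ \emph{stable} if $x\in\Rn$ and $K_x$ is stable for $B_0$, or if $x$ is at infinity and $K_x$ is stable for $B$.

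\begin{kor}\label{kor:local}
Let $A\in L^\infty(\Rn;\C^{N\times d})$.
\begin{itemize}
\item[i)] If all points of $\overline{\Rn}$ are stable, then $a(x,D_x)$ is Fredholm and \eqref{eq:index} holds.
\item[ii)] If $x_0$ is not stable, then every neighbourhood of $x_0$ contains a set on which $A$ can be redefined, with values in $K_{x_0}$, so that the resulting operator is not Fredholm.
\end{itemize}
\end{kor}
\begin{proof}
i) By Lemma \ref{lem:basic} iii), each $x$ has a neighbourhood on which the values of $A$ lie in a stable set, namely in a small neighbourhood of $K_x$. Finitely many of these neighbourhoods cover $\overline{\Rn}$, and every sufficiently small cube lies in one of them. Together with Lemma \ref{lem:basic} i) and ii), this gives the hypotheses of Theorem \ref{thm:main}, even with $\e=0$.

ii) Put $K=K_{x_0}$. Let $b=B_0$ if $x_0\in\Rn$, and $b=B$ otherwise. Choose unit vectors $u_j$ with $\hat u_j\in C_0^\infty(\Rn\setminus\{0\})$ and $\|\mu_K(b(D_x)u_j)\|_p<1/j$.

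If $x_0$ is at infinity, we translate the $u_j$. If $x_0\in\Rn$, we first concentrate them by norm-preserving dilations until $\|(B-B_0)(D_x)u_j\|_p<1/j$, and then translate them. In both cases we can arrange that $u_j$ and $B(D_x)u_j$ have norm less than $1/j$ outside a ball $E_j$, where the $E_j$ are disjoint and lie in the given neighbourhood.

On $E_j$ let $A(x)$ be a minimizer of $|A'B(D_x)u_j(x)|$ over $A'\in K$. Then $(u_j)$ is a singular sequence for the new operator.
\end{proof}

\end{document}
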